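# Approximate data reduction for disjoint cycles and short secluded paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph and an integer $k$, the Cycle Packing problem asks for $k$ vertex-disjoint cycles. It has no problem kernel of polynomial size unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. Lokshtanov, Panolan, Ramanujan, and Saurabh gave $(1+\varepsilon)$-approximate kernels whose size is a polynomial of degree depending on $\varepsilon$, and asked whether the degree can be made constant. We show that it can, and that the optimal degree is two: there are $(1+\varepsilon)$-approximate kernels of size $f(\varepsilon)\cdot k^2\log^{O(1)}k$, whereas size $f(\varepsilon)\cdot k^{2-\delta}$ is impossible for every function $f$ and every $\delta>0$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. We also obtain approximate kernels of constant degree for Disjoint Factors and, using randomization, for Short Secluded Path parameterized by the vertex cover number.

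*Keywords:* NP-hard problem · lossy kernelization · kernelization lower bounds · feedback vertex set · induced matchings

## 1 Introduction

Many problems about paths and cycles resist exact data reduction. Van Bevern, Fluschnik, and Tsidulko [1] showed this for Short Secluded Path, the problem of finding a short $s$-$t$-path with few neighbors. It is WK[1]-hard parameterized by the vertex cover number, and polynomial-size kernels are also unlikely for the feedback vertex number. They proposed to turn to approximate or randomized kernels. In this work, we ask how much such a relaxation can gain. We determine the answer for a central problem of that theory, whose hardness also comes from a large forest attached to a small feedback vertex set.

**Problem 1.1** (Cycle Packing).
*Instance:* An undirected simple graph $G$ and an integer $k$.
*Task:* Find a set $\mathcal C$ of vertex-disjoint cycles in $G$ that maximizes $\min\{|\mathcal C|,k+1\}$.

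*Exact data reduction.* Cycle Packing has no kernel of size polynomial in $k$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ [3]. It is also WK[1]-hard, so not even polynomial-size Turing kernels are expected [4].

*Approximate data reduction.* Lokshtanov et al. [2] showed that the picture changes if the objective value may suffer by a factor of $1+\varepsilon$. Their kernels for Cycle Packing have size $k^{d(\varepsilon)}$, where $d(\varepsilon)$ tends to infinity as $\varepsilon$ tends to zero. They asked whether there is an *efficient* scheme, that is, one of size $f(\varepsilon)\cdot k^c$ for an absolute constant $c$. They asked the same for Disjoint Factors and for Connected Vertex Cover. We do not consider the latter problem.

**Table 1.1.** Our results on $(1+\varepsilon)$-approximate kernels. Here $f(\varepsilon)=2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}$.

| problem (parameter) | positive results | negative results |
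|---|---|---|
| Cycle Packing ($k$) | size $f(\varepsilon)\,k^2\log^{O(1)}k$ (Theorem 3.1) | no size $O(k^{2-\delta})$ for small $\varepsilon$ (Theorem 4.1) |
| Disjoint Factors (alphabet size $k$) | length $f(\varepsilon)\,k^2$ (Corollary 3.11) | |
| Short Secluded Path (vertex cover number vc) | $O(\mathrm{vc}^5/\varepsilon^2)$ vertices, randomized (Theorem 5.1) | |

### 1.1 Our contributions

In Section 3, we give an efficient scheme of almost quadratic size for Cycle Packing. It rests on two ideas. First, we delete vertices whose cycles can later be reinserted in large batches, where a whole batch costs about one cycle of the given solution. Second, we let one tree connect many pairs of vertices at once. The pairs are chosen so that any two of them that compete for the tree can swap partners. The first idea also yields an efficient scheme for Disjoint Factors.

In Section 4, we show that the exponent two is optimal. Lower bounds for exact kernels hide many instances in one graph so that each can change the optimum by one. We need each to change the optimum by a constant fraction. To this end, we construct $n^{1-\delta}$ almost perfect matchings of triples on $n$ points. They come with colorings over a constant number of colors such that any single colored triple identifies its coloring.

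In Section 5, we return to Short Secluded Path. Approximation and randomization together overcome its WK[1]-hardness for the vertex cover number.

### 1.2 Related work

Lokshtanov et al. [2] reduce Cycle Packing to a problem on labeled intervals. Our batching is closer to the greedy blocks that Chuzhoy, Ostrovsky, and Rabani [8] use for interval scheduling. We also use a sampling argument known from unique coverage [19] and a simple form of protrusion reduction [20].

Polynomial lower bounds for exact kernels go back to Dell and van Melkebeek [5]. Dell and Marx [6] ruled out exact kernels of size $O(k^{2-\delta})$ for packing triangles. Fomin et al. [7] related approximate data reduction for Vertex Cover to Ruzsa–Szemerédi graphs.

Our matchings combine three known ingredients. These are the rounded inner products of Fischer et al. [9], the progression-free construction of Behrend [12] and Ruzsa and Szemerédi [11], and an example of Puccetti, Rigo, Wang, and Wang [10] on random variables without a mean. The construction of Fischer et al. gives $n^{\Omega(1/\log\log n)}$ induced matchings of linear size in graphs. The third ingredient is what lets us reach $n^{1-\delta}$ for triples.

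## 2 Preliminaries

### 2.1 Graph theory

A *packing* is a set of vertex-disjoint cycles, and $\nu(G)$ is the largest size of a packing in $G$. Let $W$ be a feedback vertex set of $G$. We call the components of $G-W$ the *$W$-trees*. A vertex of $W$ *closes* a subtree of $G-W$ if it has at least two neighbors in it. A $W$-tree is *simple* if no vertex closes it.

A *segment* of a packing is a maximal subpath of one of its cycles that avoids $W$. A cycle has at most as many segments as it has vertices in $W$. Thus a packing has at most $|W|$ segments. In a rooted forest, the *top* of a subtree is its vertex closest to the root.

**Proposition 2.1** (Erdős and Pósa [17]; see [18] for an algorithm). *Given a graph and an integer $r\ge 2$, one can find in polynomial time either $r$ disjoint cycles or a feedback vertex set of size $O(r\log r)$.*

### 2.2 Approximate kernels

**Definition 2.2** (approximate kernel [2]). An *$\alpha$-approximate kernel of size $p$* consists of two polynomial-time algorithms. The first reduces an instance with parameter $k$ to an instance of at most $p(k)$ bits. The second, given both instances, *lifts* each $\beta$-approximate solution of the reduced instance to an $\alpha\beta$-approximate solution of the original one, for every $\beta\ge1$.

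Algorithms are deterministic unless stated otherwise.

### 2.3 Lower bounds

In an *oracle communication protocol*, a polynomial-time player holds the input and talks to a computationally unbounded player who does not. The *cost* is the number of bits sent by the first player.

**Proposition 2.3** (Dell and van Melkebeek [5]). *Let $T(\ell)$ be polynomially bounded. Suppose that a protocol of cost $O(T(\ell)\log T(\ell))$ decides whether at least one of $T(\ell)$ given 3-CNF formulas of length at most $\ell$ is satisfiable. Then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*

## 3 Efficient data reduction

In this section, we prove our main result.

**Theorem 3.1.** *For $0<\varepsilon\le1/2$, Cycle Packing has a $(1+\varepsilon)$-approximate kernel of size $f(\varepsilon)\cdot k^2\log^{O(1)}k$, where $f(\varepsilon)=2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}$. Reducing and lifting take $f(\varepsilon)\cdot n^{O(1)}$ time on $n$-vertex graphs.*

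The proof has three steps. First, we delete vertices until few trees are closed at all and each is closed by few vertices. Second, we sparsify the simple trees. Third, we shrink the remaining trees without loss. Throughout, let

$$h:=\lceil\ln(1/\varepsilon)\rceil\qquad\text{and}\qquad K:=\lceil h/\varepsilon\rceil .$$

### 3.1 Deleting vertices that close many trees

We repeatedly *scan* a rooted forest. This means that we visit its vertices bottom-up. At a vertex $v$, we inspect the subtree $T_v$ of those descendants of $v$, including $v$, that have not been removed, and we may remove $T_v$. If $X$ is the set of tops of the removed subtrees, then every component of the forest minus $X$ is a subtree $T_v$ that was inspected and not removed at that moment.

**Lemma 3.2.** *Let $Z$ be a feedback vertex set of $G$, let $T$ be a subtree of $G-Z$, and let $A\subseteq Z$. In polynomial time, one can find distinct vertices $z_1,\dots,z_r\in A$ and disjoint subtrees $T_1,\dots,T_r$ of $T$ with tops $x_1,\dots,x_r$ such that*

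1. *$z_i$ closes $T_i$ for each $i$, and*
2. *no other vertex of $A$ closes a component of $T-\{x_1,\dots,x_r\}$.*

*Proof.* Scan $T$. Whenever a vertex of $A$ that has not been chosen closes $T_v$, choose one such vertex and remove $T_v$. ∎

**Reduction Rule 3.3.** Let $Z$ be a feedback vertex set of $G$, and let a packing of size $g\ge1$ be given. Put $N:=\lceil K|Z|/g\rceil$. A vertex of $Z$ is *saturated* once it has been charged $N$ times.

Scan $G-Z$. At a vertex $v$, apply Lemma 3.2 to $T_v$ and the set of unsaturated vertices. If $r\ge K$, then call $T_v$ a *region*, charge each of $z_1,\dots,z_K$ once, and remove $T_v$ from the scan. In the end, delete the set $S$ of saturated vertices from $G$. The regions stay in $G$.

**Lemma 3.4.** *Let $X$ be the set of tops of the regions. In polynomial time, one can find a packing in $G$ of some size $g'\ge g$ such that the following hold.*

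1. *$|X|\le 2g'|Z|/g$.*
2. *For each component $T$ of $G-Z-X$, we know a set $X_T\subseteq V(T)$ with $|X_T|<K$ such that fewer than $K$ vertices of $Z\setminus S$ close a component of $T-X_T$.*
3. *Every packing $\mathcal C$ of $G-S$ can be turned in polynomial time into a packing of $G$ of size at least $|\mathcal C|+|S|-3\varepsilon g'$.*

*Proof.* Let $a$ be the number of vertices that are charged at least once. The regions are disjoint, and the $K$ vertices charged for a region close disjoint subtrees of it. This gives a packing of size $a$. Put $g':=\max\{a,g\}$.

(1) Counting charges gives $|X|K\le aN$. Since $|Z|\ge g$, we have $K\le N\le 2K|Z|/g$, and the claim follows.

(2) The tree $T$ was inspected, and Lemma 3.2 returned $r<K$. All vertices of $Z\setminus S$ were unsaturated at that time. Let $X_T$ be the set of returned tops.

(3) Call a region and a segment of $\mathcal C$ a *conflict* if they intersect. If two subtrees of a rooted forest intersect, then one contains the top of the other. The top of a region lies in at most one segment, and the top of a segment lies in at most one region. Hence there are at most $|X|+|Z|$ conflicts.

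Select each region independently with probability $h/N\le1$. Discard all cycles of $\mathcal C$ that meet a selected region. For each $z\in S$ that was charged for a selected region, add one cycle through $z$ and its subtree in such a region. The result is a packing.

Each $z\in S$ was charged for $N$ regions, so it is missed with probability at most $(1-h/N)^N\le\varepsilon$. The expected number of conflicts with selected regions is at most

$$\frac hN\bigl(|X|+|Z|\bigr)\le \frac{ha}{K}+\frac{hg}{K}\le2\varepsilon g'.$$

Since $|S|\le a$, the number of added cycles minus the number of these conflicts has expectation at least $|S|-3\varepsilon g'$. Its conditional expectations are computable in polynomial time. Thus we can find a selection that attains this value deterministically. ∎

The next rule bounds the number of trees that are closed at all.

**Reduction Rule 3.5.** Let $W$ be a feedback vertex set of $G$, let $g\ge1$, and put $N:=\lceil|W|/(\varepsilon g)\rceil$. Process the $W$-trees in any order. If a tree is closed by a vertex that has received fewer than $N$ trees, give it to one such vertex. In the end, delete the set $S$ of vertices that have received $N$ trees.

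**Lemma 3.6.** *After Reduction Rule 3.5, at most $N|W|$ trees are not simple. Every packing $\mathcal C$ of $G-S$ can be turned in polynomial time into a packing of $G$ of size at least $|\mathcal C|+|S|-\varepsilon g$.*

*Proof.* A tree closed by a vertex of $W\setminus S$ was given to some vertex, which proves the first claim. Number the trees of each $z\in S$ from $1$ to $N$. For some $i$, the trees with number $i$ together contain at most $|W|/N\le\varepsilon g$ segments of $\mathcal C$. Discard the cycles of these segments. Then add a cycle through each $z\in S$ and its $i$-th tree. ∎

### 3.2 Sparsifying the simple trees

A cycle can use a simple tree only to connect two distinct vertices of $W$. Keeping about $|W|$ trees for each pair would leave a cubic number of edges. To do better, we reserve each tree for many pairs.

**Lemma 3.7.** *Let $H$ be a graph with at most $w$ vertices, $m$ of which are not isolated. In polynomial time, one can find disjoint sets $Q,L\subseteq V(H)$ such that each vertex of $L$ has exactly one neighbor in $Q$ and $|L|\ge m/(8(1+\log_2 w))$.*

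*Proof.* For some $i\geq 0$, at least $m/(1+\log_2w)$ vertices have degree in $[2^i,2^{i+1})$. Put each vertex into $Q$ independently with probability $p:=2^{-i-2}$. Let $L$ consist of the vertices outside $Q$ with exactly one neighbor in $Q$. A vertex of degree $d\in[2^i,2^{i+1})$ lies in $L$ with probability

$$dp(1-p)^d\ge dp(1-dp)\ge1/8 .$$

The method of conditional expectations makes this deterministic. ∎

**Reduction Rule 3.8.** Let $W$ be a feedback vertex set of $G$, let $g\ge1$, and put $N:=\lceil|W|/(\varepsilon g)\rceil+1$. A pair of vertices of $W$ is *linked* once $N$ trees have been reserved for it.

Process the simple $W$-trees in any order. For a tree $T$, let $H_T$ be the graph on the neighbors of $T$ whose edges are the pairs that are not yet linked. Delete from $G$ the edges between $T$ and the isolated vertices of $H_T$. Apply Lemma 3.7 to $H_T$, and reserve $T$ for each edge of $H_T$ between $Q$ and $L$.

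**Lemma 3.9.** *Let $G'$ be the result of Reduction Rule 3.8. Then $G'$ has $O(N|W|^2\log(2|W|))$ edges between $W$ and the simple trees, and $\nu(G')\ge\nu(G)-\varepsilon g$.*

*Proof.* A simple tree $T$ keeps one edge for each non-isolated vertex of $H_T$. By Lemma 3.7, these are $O(\log(2|W|))$ edges per reservation. There are at most $N|W|^2$ reservations in total, which proves the first claim.

Let $\mathcal C$ be a maximum packing of $G$. Call a cycle of $\mathcal C$ *flexible* if one of its segments lies in a simple tree and connects a pair that is eventually linked. Let $\mathcal C_0$ be the set of the other cycles. If a segment of $\mathcal C_0$ lies in a simple tree $T$, then the pair that it connects is an edge of $H_T$. Thus $\mathcal C_0$ is a packing of $G'$.

Choosing one linked pair from each flexible cycle gives $|\mathcal C|-|\mathcal C_0|$ disjoint linked pairs. Among all sets of that many disjoint linked pairs, let $M$ minimize the sum of the times at which its pairs became linked.

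We claim that no tree is reserved for two pairs of $M$. Suppose that $T$ is reserved for $\{q,l\}$ and $\{q',l'\}$, where $q,q'\in Q$ and $l,l'\in L$. Each of $l$ and $l'$ has only one $H_T$-neighbor in $Q$. So $\{q,l'\}$ and $\{q',l\}$ are not edges of $H_T$, which means that they were linked before $T$ was processed. The pairs $\{q,l\}$ and $\{q',l'\}$ were not. Swapping partners therefore decreases the sum, a contradiction.

Hence each pair of $M$ has $N$ trees of its own, and both its vertices are adjacent to these trees in $G'$. The packing $\mathcal C_0$ meets at most $|W|$ trees. So all but at most $|W|/(N-1)\le\varepsilon g$ pairs of $M$ have two trees that $\mathcal C_0$ avoids. Each such pair forms a cycle with these two trees. Adding these cycles to $\mathcal C_0$ proves the second claim. ∎

### 3.3 Shrinking the remaining trees

**Lemma 3.10.** *Let $T$ be a $W$-tree that is closed by fewer than $K$ vertices. In $K^{O(K)}n^{O(1)}$ time, one can delete all but $K^{O(K)}|W|$ edges between $T$ and $W$ without changing $\nu(G)$.*

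*Proof.* Let $A$ be the set of vertices that close $T$. At most $|W|$ edges join $T$ to $W\setminus A$. Let $M$ consist of their ends in $T$ and of all lowest common ancestors of these ends. Then $|M|\le2|W|$. Each component of $T-M$ has at most two neighbors in $M$, and at most $|M|$ components have two. Grouping the components by their neighborhood in $M$ thus gives at most $2|M|+1$ groups.

Let $Q$ be the union of one group and let $B$ be its neighborhood in $G$. Then $|B|\le K+1$. Since $Q$ is a forest, a packing meets $Q$ in at most $|B|$ disjoint paths. Each of them is joined by two distinct edges to two, possibly equal, vertices of $B$. Call the multiset of these pairs the *pattern* of the packing. There are $K^{O(K)}$ patterns.

For each pattern, we compute one system of disjoint paths in $Q$ that realizes it, if there is one. Dynamic programming over $Q$ does this in $2^{O(K)}n^{O(1)}$ time. For each rooted subtree, it records which paths are completed inside and which end of which path, if any, leaves through the root. We delete all edges between $Q$ and $A$ that are used by none of the computed systems.

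In any packing, the paths in $Q$ can be replaced by the computed system with the same pattern. This preserves the number of cycles. After treating all groups, at most $|W|+K|M|+(2|M|+1)K^{O(K)}$ edges join $T$ to $W$. ∎

We can now put the three steps together.

*Proof of Theorem 3.1.* We write $\tilde O$ to hide factors polynomial in $\log k$ and $1/\varepsilon$. We may assume that $G$ has a cycle. Whenever we find more than $k$ disjoint cycles, we output a trivial instance and let the lifting algorithm return these cycles.

Applying Proposition 2.1 for increasing $r$ gives a packing of size $g_0\le k$ and a feedback vertex set $Z$ of size $\tilde O(g_0)$. We proceed as follows.

1. Apply Reduction Rule 3.3, which deletes a set $S_1$. Let $g\le k$ be the size of the packing from Lemma 3.4. The feedback vertex set $W:=(Z\setminus S_1)\cup X$ has size $\tilde O(g)$.
2. Apply Reduction Rule 3.5, which deletes a set $S_2$ from $G$ and $W$. Now $\tilde O(g)$ trees are not simple. For each such tree $T$, add $X_T$ to $W$. Then still $|W|=\tilde O(g)$. A vertex of the forest $G-Z$ cannot close a subtree of that forest. So, by Lemma 3.4(2), each $W$-tree is now closed by fewer than $K$ vertices.
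3. Apply Reduction Rule 3.5 again, which deletes a set $S_3$. Again, $\tilde O(g)$ trees are not simple.
4. Apply Reduction Rule 3.8. Then apply Lemma 3.10 to each tree that is not simple.

The number $m$ of edges incident with $W$ is now $K^{O(K)}\tilde O(g^2)$, and deleting them leaves a forest. We exhaustively delete vertices of degree at most one. What remains has $O(m)$ vertices of degree at least three and $O(m)$ maximal paths and cycles of degree-two vertices. We shorten each of the latter to at most three vertices. The resulting graph $G'$ has $O(m)$ vertices and edges, and its packings correspond to those of the graph after step 4. We output $(G',k)$, which has the claimed size.

Let $S:=S_1\cup S_2\cup S_3$. Deleting a vertex decreases $\nu$ by at most one. Thus Lemmas 3.9 and 3.10 give $\nu(G')+|S|\ge\nu(G)-\varepsilon g$. Let $\mathrm{opt}:=\min\{\nu(G),k+1\}$, so that $\mathrm{opt}\geq g$. Every $\beta$-approximate solution $\mathcal C$ of $(G',k)$ satisfies

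$$|\mathcal C|+|S|\ \ge\ \frac{\min\{\nu(G'),k+1\}+|S|}{\beta}\ \ge\ \frac{(1-\varepsilon)\,\mathrm{opt}}{\beta}.$$

Using Lemma 3.6 twice and then Lemma 3.4(3), we turn $\mathcal C$ into a packing of $G$ of size at least $|\mathcal C|+|S|-5\varepsilon g$. We return this packing or the known packing of size $g$, whichever is larger. Its size is at least $(|\mathcal C|+|S|)/(1+5\varepsilon)$. The kernel is therefore $\frac{1+5\varepsilon}{1-\varepsilon}$-approximate. Replacing $\varepsilon$ by $\varepsilon/12$ finishes the proof. ∎

### 3.4 Disjoint factors

In Disjoint Factors, one is given a string over an alphabet of size $k$. The task is to find a subsequence $a_1a_1a_2a_2\cdots a_ra_r$ with distinct letters $a_1,\dots,a_r$ and maximum $r$.

**Corollary 3.11.** *Disjoint Factors has a $(1+\varepsilon)$-approximate kernel whose string has length $f(\varepsilon)\cdot k^2$.*

*Proof.* View the positions as a path, let $Z$ be the alphabet, and join each position to its letter. Solutions correspond to packings of cycles with one letter each. Lemma 3.2, applied to the whole path, gives a solution of some size $g$, and we may assume $g\geq1$. Each cycle of any solution contains one of the $g$ chosen letters or one of the $g$ tops. So the optimum is at most $2g$.

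Apply Reduction Rule 3.3. The proof of Lemma 3.4 only creates cycles with one letter. Hence $g'\le2g$ and $|X|=O(k)$. Mark $X$ and all sets $X_T$. This leaves $O(Kk)$ intervals, in each of which fewer than $K$ letters outside $S$ occur twice. In each interval, mark the occurrences of the remaining letters outside $S$.

Now there are $O(Kk^2)$ marked positions, and each stretch between them contains fewer than $K$ distinct letters outside $S$. For each stretch and each word of length at most $2K$ over these letters, mark one occurrence of the word as a subsequence of the stretch, if there is one. Output the marked positions with letters outside $S$.

The output has length $K^{O(K)}k^2$, and it contains every solution of the input that avoids $S$ as a subsequence. Lifting works as in Theorem 3.1. ∎

## 4 Limits of data reduction

We now show that the exponent in Theorem 3.1 cannot be lowered.

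**Theorem 4.1.** *For each $\delta>0$, there is an $\varepsilon>0$ such that Cycle Packing has no $(1+\varepsilon)$-approximate kernel of size $O(k^{2-\delta})$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. The same holds for packing triangles.*

We encode almost $n$ lists of formulas, each of almost $n$ bits, in a graph on about $n$ vertices. A *selector* ensures that a packing can read only one list. A *tester* ensures that a large packing proves some formula in this list to be satisfiable.

### 4.1 Selectors

**Definition 4.2** (selector). A *selector* over an alphabet $\Gamma$ consists of a set $V=V_1\uplus V_2\uplus V_3$ of *positions*, words $c_1,\dots,c_t\in\Gamma^V$, and sets $M_1,\dots,M_t$. Each $M_j$ is a set of disjoint triples from $V_1\times V_2\times V_3$, and the following hold.

- **(S1)** If $e\in M_j$ and $i\ne j$, then $c_i$ and $c_j$ differ at a position of $e$.
- **(S2)** If the three pairs of a triple in $V_1\times V_2\times V_3$ lie in triples of $M_i$, $M_j$, and $M_l$, respectively, then $i=j=l$.

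**Proposition 4.3.** *For each $\delta\in(0,1)$, there are an alphabet $\Gamma$ and an integer $b$ such that the following holds for all large $D$ and $n:=3b^D$. In time polynomial in $n$, one can compute*

1. *a selector over $\Gamma$ with $n$ positions and $n^{1-\delta}\le t\le n$, in which each $M_j$ covers at least $(1-2/D)n$ positions, and*
2. *a circuit of size $n\log^{O(1)}n$ that maps $j$ to $c_j$.*

The idea is to split a vector into three integer summands, each of which has small entropy and reveals nothing about the vector. Summands with finite means cannot do this, because their means would determine the sum. We use the following example instead.

**Lemma 4.4** (Puccetti et al. [10]). *Let $\Pr[z=i]=2^{-i-1}$ for $i\ge0$, and toss an independent fair coin. For $\kappa=0$, put $(\xi_1,\xi_2,\xi_3):=(2^z,2^z,-2^{z+1})$. For $\kappa=1$, let the coin choose between $(1,2^{z+1},-2^{z+1})$ and $(2^{z+1},1,-2^{z+1})$. Then $\xi_1+\xi_2+\xi_3=\kappa$, and the distribution of each single $\xi_i$ does not depend on $\kappa$.*

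*Proof.* The claims on the sum and on $\xi_3$ are clear. For $\kappa=1$, each of $\xi_1$ and $\xi_2$ equals $1$ with probability $1/2$. For $i\geq1$, it equals $2^i$ with probability $\frac12\cdot2^{-i}$. This is the distribution of $2^z$. ∎

*Proof of Proposition 4.3.* Put $\beta:=\delta/2$. Choose an integer $p$ with $p^\beta\ge128$, and let $q:=2p$, $b:=16q$, and $N:=b^D$.

*The index set.* At least $p^D/(p^2D)$ vectors in $\{0,\dots,p-1\}^D$ have the same Euclidean norm. Among them, greedily choose a set $J$ in which any two vectors differ in more than $\beta D$ coordinates. Each choice excludes at most $2^Dp^{\beta D}$ vectors. For large $D$, we get

$$n\ \ge\ |J|\ \ge\ \frac{p^{(1-\beta)D}}{2^Dp^2D}\ \ge\ \frac{64^Dp^{(1-\delta)D}}{p^2D}\ \ge\ n^{1-\delta}.$$

We index the words and matchings by $J$.

*A random experiment.* Fix $a\in J$. Choose $u\in\{0,\dots,q-1\}^D$ uniformly, and put $y_i:=(u+(i-1)a)\bmod q$ for $i=1,2,3$. Then $y_2=y_1+a-q\kappa$ for some $\kappa\in\{0,1\}^D$. Apply Lemma 4.4 independently to each coordinate of $\kappa$. This gives $\xi_1,\xi_2,\xi_3\in\mathbb Z^D$ with sum $\kappa$.

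Call $(y_i,\xi_i)$ the *$i$-th view*. The vector $y_i$ is uniform, and the distribution of $\xi_i$ given $u$ is always the same. Hence the distribution $\mu_i$ of the $i$-th view does not depend on $a$. The vectors

$$x_1:=q\xi_1-y_1,\qquad x_2:=q\xi_2+y_2,\qquad x_3:=q\xi_3$$

are determined by the respective views, and $x_1+x_2+x_3=a$.

*Positions and matchings.* For each view $w$, let $V_i$ contain $\lfloor N\mu_i(w)\rfloor$ positions labeled $w$. For such a position $v$, write $y(v)$ and $x(v)$ for the vectors $y_i$ and $x_i$ of its label. Pad $V_i$ to size $N$ with unlabeled positions, for which $x(v):=0$.

An outcome of the experiment consists of $u$, the numbers $z_1,\dots,z_D$, and $D$ coins. Call it *typical* if $\sum z_l\le2D$. Each $z_l$ has mean $1$ and variance $2$. By Chebyshev's inequality, the typical outcomes have total probability at least $1-2/D$. The probability of a typical outcome, multiplied by $N$, is the integer $2^{2D-\sum z_l}$. List each typical outcome that many times.

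At most $\lfloor N\mu_i(w)\rfloor$ entries of the list have $i$-th view $w$. So we can give each entry three positions labeled with its three views, without using any position twice. These triples form $M_a$, and $|M_a|\ge(1-2/D)N$.

*Words.* Define

$$c_a(v):=\left\lfloor\frac{\langle a,x(v)\rangle\bmod p^2D}{\beta D/6}\right\rfloor .$$

This uses at most $6p^2/\beta+1$ symbols, a number that does not depend on $D$.

*Proof of (S1).* Suppose that $c_a$ and $c_{a'}$ agree on a triple of $M_a$, where $a'\neq a$. For each position $v$ of the triple, $\langle a-a',x(v)\rangle$ is at distance less than $\beta D/6$ from a multiple of $p^2D$. Summing over the triple shows that $\langle a-a',a\rangle$ is at distance less than $\beta D/2$ from such a multiple. But $a$ and $a'$ have equal norms, so

$$\langle a-a',a\rangle=\tfrac12\|a-a'\|^2\in\bigl(\beta D/2,\ p^2D/2\bigr),$$

a contradiction.

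*Proof of (S2).* Suppose that $v_1v_2$, $v_2v_3$, and $v_1v_3$ lie in triples of $M_a$, $M_{a'}$, and $M_{a''}$, respectively. Then

$$a+a'\equiv y(v_3)-y(v_1)\equiv2a''\pmod q .$$

All coordinates of $a+a'$ and $2a''$ lie in $[0,q)$, so $a+a'=2a''$. Since the three vectors have equal norms, they are equal.

All objects have $2^{O(D)}$ elements and can be enumerated in time polynomial in $n$. The circuit looks up $a$ in a table of $J$. It then computes each $c_a(v)$ from the hard-wired vector $x(v)\bmod p^2D$, using $D^{O(1)}$ gates per position. ∎

### 4.2 Testers

A *constraint system* has variables with finite domains and constraints on two variables each. We need two known results.

**Proposition 4.5** (Dinur [13], building on Ben-Sasson and Sudan [14]). *There is a constant $\varepsilon_0>0$ and a polynomial-time algorithm that turns a Boolean circuit of size $s$ into a constraint system with $s\log^{O(1)}s$ constraints and domains of constant size. Its variables include the input bits of the circuit, and the following hold.*

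1. *Each accepted input extends to a satisfying assignment.*
2. *If an input has relative Hamming distance at least $d$ from all accepted inputs, then each extension violates at least an $\varepsilon_0d$ fraction of the constraints.*

**Proposition 4.6** (Spielman [15]). *There is a constant $C\ge2$ such that, for all large $n$, one can construct in polynomial time a circuit of size $O(n)$ computing a map $E\colon\{0,1\}^{\lfloor n/C\rfloor}\to\{0,1\}^n$ under which the images of distinct inputs differ in at least $n/C$ positions.*

We adapt Proposition 4.5 using the expander replacement of Papadimitriou and Yannakakis [16].

**Lemma 4.7.** *For each alphabet $\Sigma$, there is a constant $\lambda$ with the following property. Let $\Phi$ be a circuit of size $s\ge n$ that reads a word in $\Sigma^V$, where $|V|=n$, and at most $n$ auxiliary bits. Let $L\neq\emptyset$ be the set of words that it accepts for some auxiliary bits. In polynomial time, one can compute an integer $\rho\geq1$ with $\rho n\le s\log^{O(1)}s$ and a constraint system such that:*

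1. *There are at most $\lambda\rho n$ variables. Each has at most $\lambda$ values and occurs in at most $\lambda$ constraints. They include the* ports *$(v,i)\in V\times\{1,\dots,\rho\}$, which have domain $\Sigma$.*
2. *For each $w\in L$, some satisfying assignment gives every port $(v,i)$ the value $w(v)$.*
3. *If an assignment violates $d$ constraints, then for some $w\in L$, all but $\lambda d$ ports $(v,i)$ have the value $w(v)$.*

*Proof.* Encode the symbols in binary, let $\Phi$ reject invalid encodings, and apply Proposition 4.5. Repeat all constraints equally often so that their number $m$ is at least $n$, and put $\rho:=\lceil m/n\rceil$. Merge the bits of each position $v$ into one variable with domain $\Sigma$.

Replace each variable by a *cloud* that has one copy for each of its occurrences in a constraint. Add the $\rho$ ports $(v,i)$ to the cloud of $v$. On each cloud, place equality constraints along a bounded-degree multigraph in which every set $U$ of at most half the vertices has at least $|U|$ outgoing edges. Such expanders are computable in polynomial time. This gives (1) and (2).

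For (3), give each original variable the most frequent value in its cloud. Every other value is taken by at most half of the cloud. So at most $2d$ copies deviate in total, and the new assignment violates at most $3d$ of the $m$ original constraints. By Proposition 4.5, its word differs from some $w\in L$ in $O(dn/m)$ positions. Hence at most $2d+\rho\cdot O(dn/m)=O(d)$ ports differ from $w$. ∎

### 4.3 The composition

We turn constraints into triangles with a ring gadget of the kind used for 3-Dimensional Matching [21].

**Definition 4.8** (switch). Let $A$ be a set of $r\geq3$ vertices, where $3$ divides $r$. A *switch on $A$* consists of a new cycle of length $2r$, called its *ring*, and $r/3$ new disjoint triangles. Each ring edge is completed to a triangle by its own *tip*. The tips of the even ring edges are the vertices of $A$. The tips of the odd ring edges are the vertices of the new triangles.

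Each ring vertex lies in exactly two triangles. So if disjoint triangles cover the ring, they use either all even ring edges or all odd ones. In the first case, they cover $A$ and the switch is *on*. In the second case, the switch is *off*. Both states extend to a partition of all new vertices into triangles, together with $A$ if the switch is on.

**Construction 4.9.** Take a selector from Proposition 4.3 with $n\ge\ell^4$ positions. Let $F_1,\dots,F_t$ be lists of $\Theta(n/\ell)$ 3-CNF formulas of length at most $\ell$, each list encoded in $\lfloor n/C\rfloor$ bits. Put $\Sigma:=\Gamma\times\{0,1\}$ and $w_j:=(c_j,E(F_j))\in\Sigma^V$.

Let $L$ be the set of all words $(c_j,E(F))$ where $1\le j\le t$ and $F$ is *any* such list that contains a satisfiable formula. A circuit of size $n\log^{O(1)}n$ recognizes $L$ if it is given $j$, $F$, the number of a formula, and a satisfying assignment as auxiliary bits. Apply Lemma 4.7 to this circuit. Build a graph $G$ as follows.

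1. For each constraint $f$, add a vertex $f$. For each variable $x$ of $f$ and each value $\sigma$ of $x$, add a vertex $(f,x,\sigma)$. For each port $x$ and each $\sigma\in\Sigma$, add a vertex $(x,\sigma)$.
2. For each variable $x$ and each value $\sigma$, let $A(x,\sigma)$ consist of all vertices $(f,x,\tau)$ and $(x,\tau)$ with $\tau\ne\sigma$ and of a set $P_x$ of new vertices. The set $P_x$ is the same for all $\sigma$. It has one, two, or three vertices, so that $3$ divides $|A(x,\sigma)|$. Add a switch on $A(x,\sigma)$.
3. For each constraint $f$ on variables $x,y$ and each pair $(\sigma,\tau)$ that it allows, add a switch on $\{f,(f,x,\sigma),(f,y,\tau)\}$.
4. For each $j$, each $e\in M_j$, and each $i\le\rho$, add a *selector triangle* on the vertices $((v,i),w_j(v))$ with $v\in e$.

The graph $G$ has $k=\Theta(\rho n)$ vertices. By (S2), every triangle formed by edges from step 4 is a selector triangle. All other triangles belong to switches.

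**Lemma 4.10.** *There is a constant $\gamma>0$, depending only on $\Gamma$, such that the following hold.*

1. *If some formula is satisfiable, then $G$ has $(1-2/D)k/3$ disjoint triangles.*
2. *If $G$ has $(1-\gamma)k/3$ disjoint cycles, then some formula is satisfiable.*

*Proof.* (1) If $F_j$ contains a satisfiable formula, then $w_j\in L$. Take the assignment from Lemma 4.7(2). Turn on the switches that correspond to it, and turn off all others. This covers all vertices except the vertices $((v,i),w_j(v))$. The selector triangles of $M_j$ cover all but $2\rho n/D\le 2k/D$ of those.

(2) Let $u$ be the number of vertices that lie in no triangle of the given packing. The packing has at most $(k-u)/3+u/4$ cycles, so $u\le4\gamma k$.

Call a variable $x$ *good* if triangles of the packing cover all vertices, including tips, of the switches of $x$ and of the constraints containing $x$. At most $2u$ variables are not good. For a good variable $x$, the vertices of $P_x$ are covered. So exactly one switch $A(x,\sigma)$ is on, and we give $x$ the value $\sigma$. The other variables get arbitrary values.

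Let $f$ be a constraint on two good variables. One of its switches is on, because the vertex $f$ is covered. This switch is disjoint from the two switches of the variables that are on. Hence it corresponds to their values, and $f$ is satisfied. So $O(u)$ constraints are violated. By Lemma 4.7(3), there is a word $w=(c_j,E(F))\in L$ such that all but $O(u)$ ports $(v,i)$ are good and have the value $w(v)$. Call these ports *faithful*.

For a faithful port $x=(v,i)$, the switch that is on covers all vertices $(x,\tau)$ with $\tau\neq w(v)$. The other switches of $x$ are off, so $(x,w(v))$ is covered by a selector triangle. Each unfaithful port takes part in at most $|\Sigma|$ selector triangles of the packing. Thus all but $O(u)$ ports take part in a selector triangle of the packing whose three ports are faithful.

Let such a triangle come from a triple $e\in M_{j'}$. Then $w_{j'}$ and $w$ agree on $e$. In particular, $c_{j'}$ and $c_j$ agree on $e$, and (S1) gives $j'=j$. So $E(F_j)$ and $E(F)$ agree on $e$. Since each position has $\rho$ ports, these two codewords differ in $O(u/\rho)=O(\gamma n)$ positions. For small $\gamma$, this is less than $n/C$. Then $F_j=F$, and this list contains a satisfiable formula. ∎

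*Proof of Theorem 4.1.* We may assume $\delta\leq1$. Apply Proposition 4.3 with $\delta/4$, take $\gamma$ from Lemma 4.10, and put $\varepsilon:=\gamma/2$. Given a large $\ell$, choose the least $D$ with $n\ge\ell^{4/\delta}$. Construction 4.9 then accommodates

$$T=\Theta(tn/\ell)=\Omega(n^{2-\delta/2})$$

formulas. This number is polynomial in $\ell$, and the graph has $k=n\log^{O(1)}n$ vertices.

Suppose that there is a $(1+\varepsilon)$-approximate kernel of size $O(k^{2-\delta})$. The first player builds $(G,k)$, reduces it, and sends the result at a cost of $O(k^{2-\delta})=o(T)$ bits. The second player returns an optimal solution. The first player lifts it and accepts if it has at least $(1-\gamma)k/3$ cycles.

For large $D$, we have $(1-2/D)/(1+\varepsilon)\ge1-\gamma$. So the protocol is correct by Lemma 4.10, and Proposition 2.3 applies. Since Lemma 4.10(1) provides triangles, the same proof works for packing triangles. ∎

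## 5 Short secluded paths and the vertex cover number

In the optimization version of Short Secluded Path, we are given a graph $G$, vertices $s$ and $t$, and an integer $k$. An $s$-$t$-path $P$ is *feasible* if it has at most $k$ vertices. The task is to find a feasible path that minimizes $\mathrm{cost}(P):=|N(V(P))|$.

**Theorem 5.1.** *For $0<\varepsilon<1$, Short Secluded Path has a randomized $(1+\varepsilon)$-approximate kernel with $O(\mathrm{vc}^5/\varepsilon^2)$ vertices. The size bound and the lifting guarantee hold with probability at least $1-2^{-\mathrm{vc}}$.*

The proof estimates neighborhoods by sampling.

*Proof.* We may assume that a feasible path exists. Compute a vertex cover $C\supseteq\{s,t\}$ of size $c\le2\,\mathrm{vc}+2$, and let $I:=V(G)\setminus C$. For a path $P$, let $\varphi(P)$ be the number of vertices of $I$ with a neighbor in $V(P)\cap C$. An $s$-$t$-path has fewer than $c$ vertices in $I$, so $|\mathrm{cost}(P)-\varphi(P)|\le c$.

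Compute the least $\Delta$ for which there is a feasible path $P_0$ whose vertices in $C$ each have at most $\Delta$ neighbors in $I$. Then

$$\Delta-c\le\mathrm{opt}\le\mathrm{cost}(P_0)\le c\Delta+c .$$

Call a vertex of $C$ *heavy* if it has more than $c\Delta+2c$ neighbors in $I$, and *light* otherwise. A path is *light* if it has no heavy vertex. Every optimal path is light.

Put $A:=\lceil27c^3/\varepsilon^2\rceil$. Let $p:=1$ if $\Delta\le A$, and let $p:=A/\Delta$ otherwise. Let $G'$ be the subgraph induced by the following vertices:

- all of $C$;
- each neighbor in $I$ of a light vertex, independently with probability $p$;
- for each pair of light vertices, $c$ of their common neighbors in $I$, or all of them if there are fewer.

Attach $\lceil p(c\Delta+c)\rceil$ new leaves to each heavy vertex. Write $\mathrm{cost}'$ and $\mathrm{opt}'$ for the costs and the optimum in $G'$.

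We lift a feasible path $P$ of $G'$ to itself if it is light, and to $P_0$ otherwise. In the second case, the leaves ensure that $p\cdot\mathrm{cost}(P_0)\le\mathrm{cost}'(P)$. If $p=1$, then the light paths and their costs are the same in $G$ and $G'$. The reduction is then lossless, and $G'$ has $O(c^2A)$ vertices.

Let $p<1$. For a set of light vertices, the number of its sampled neighbors has mean at most $3c^2A$. By Chernoff's bound, it deviates from its mean by more than $\varepsilon A$ with probability at most $2e^{-\varepsilon^2A/(9c^2)}\le2e^{-3c}$. So with probability at least $1-2^{-c}$, no set deviates that much. Assume that this is the case. Then $G'$ has $O(c^2A)$ vertices, and every light $s$-$t$-path $P$ of $G'$ satisfies

$$|\mathrm{cost}'(P)-p\,\varphi(P)|\le\varepsilon A+c^3+c\le2\varepsilon A-c,$$

where $\varphi$ still refers to $G$.

An optimal path of $G$ can be rerouted through the kept common neighbors. This changes neither its length nor $\varphi$. Since $p\cdot\mathrm{opt}\ge A-c\ge A/2$, it follows that $\mathrm{opt}'\le(1+4\varepsilon)\,p\cdot\mathrm{opt}$. Likewise, every light feasible path $P$ of $G'$ satisfies

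$$p\cdot\mathrm{cost}(P)\le\mathrm{cost}'(P)+4\varepsilon p\cdot\mathrm{opt}.$$

So $\beta$-approximate solutions lift to $(1+8\varepsilon)\beta$-approximate ones. Replacing $\varepsilon$ by $\varepsilon/8$ finishes the proof. ∎

## 6 Conclusion

Cycle Packing and Short Secluded Path are both WK[1]-hard for the parameters considered here. Yet an arbitrarily small loss permits kernels of fixed polynomial degree for both, randomized in the second case. For Cycle Packing, the optimal degree is two unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.

Several questions remain. Our factor $f(\varepsilon)$ is exponential, and only Lemma 3.10 causes this in Theorem 3.1. We do not know the best dependence on $\varepsilon$. In Theorem 4.1, the loss $\varepsilon$ shrinks with $\delta$, so a larger constant loss might allow for subquadratic kernels. Finally, we do not know whether Theorem 5.1 can be derandomized.
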